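# Strong log-convexity beyond the Hoggatt triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Mao proved that the Baxter polynomials are coefficientwise log-convex. Chern and Shi extended this to strong log-convexity of the $d$-Hoggatt polynomials for integers $d\ge1$, and Zeng showed that the corresponding transformations preserve strong log-convexity. We prove a criterion for generalized binomial coefficients that contains these three theorems. It covers every real $d\ge 1$, which is the exact range, and MacMahon's $q$-analogue for every real $q\ge1$. The proof is elementary and writes each coefficient as an explicit sum of nonnegative terms. For integer $d$ we also strengthen the Schur-positivity theorems of Liu–Mao and Chern–Shi to a weighted inequality in three arbitrary alphabets.

## 1. Introduction

A sequence $(f_n)_{n\ge0}$ of polynomials with nonnegative coefficients is *strongly log-convex* if $f_{n-1}f_{m+1}-f_nf_m$ has nonnegative coefficients for all $m\ge n\ge1$. It is *log-convex* if this holds for $m=n$. These properties are often called (strong) $q$-log-convexity.

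Put $[x]_q=(q^x-1)/(q-1)$, with $[x]_1=x$. For $0\le k\le n$ let

$$
T_{d,q}(n,k)=\prod_{i=1}^{k}\prod_{j=1}^{n-k}\frac{[d+i+j-1]_q}{[i+j-1]_q}.
$$

For integer $d$ this is MacMahon's generating function for plane partitions in a $k\times(n-k)\times d$ box. The polynomials $\sum_kT_{d,1}(n,k)t^k$ are the *$d$-Hoggatt polynomials*. The cases $d=2$ and $d=3$ are the Narayana and Baxter polynomials.

### Previous results

- Chen, Wang and Yang [1] proved strong log-convexity for $d=2$.
- Liu and Mao [6, Theorems 5.1 and 6.1] proved log-convexity for $d=3$. They also showed that the Baxter transformation preserves log-convexity of real sequences.
- Chern and Shi [2, Theorems 1.1 and 1.2] proved strong log-convexity, and preservation of log-convexity of real sequences, for every integer $d\ge1$. This settled a conjecture of Mao and Shi [7].
- Zeng [10, Theorem 1.4], building on [2], proved that $(f_k)\mapsto\bigl(\sum_kT_{d,1}(n,k)f_k\bigr)$ preserves strong log-convexity for every integer $d\ge1$.

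These proofs rest on Schur positivity for rectangles of width $d$, so they require integer $d$. The strongest such Schur-positivity statement I know of is [2, Theorem 5.1], described after Theorem B.

### New results

Let $0=\phi(0)<\phi(1)<\phi(2)<\cdots$ be real numbers. Define

$$
n!_\phi=\phi(1)\cdots\phi(n),\qquad T(n,k)=\frac{n!_\phi}{k!_\phi\,(n-k)!_\phi},\qquad H_n(t)=\sum_kT(n,k)t^k,
$$

with $T(n,k)=0$ unless $0\le k\le n$. Put

$$
c_n=\phi(n+1)-\phi(n)\quad(n\ge0),\qquad d_n=\frac{nc_n}{\phi(n)}\quad(n\ge1).
$$

**Theorem A.** *Assume that*

- *(H1) $c_n^2\ge c_{n-1}c_{n+1}$ for all $n\ge1$;*
- *(H2) $1\le d_1\le d_2\le d_3\le\cdots$.*

*If $(f_k)$ is strongly log-convex, then so is $g_n=\sum_kT(n,k)f_k$. In particular, $(H_n(t))$ is strongly log-convex.*

The theorems listed above concern the case in which $d_n$ is a constant integer. Our proof does not use them.

**Corollary 1.** *The conclusion of Theorem A holds for:*

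1. *$T=T_{d,q}$, for all real $d\ge1$ and all real $q\ge1$;*
2. *$\phi(x)=\prod_{j=1}^{d}(x+\alpha_j)$, whenever $\alpha_1=0$ and $\alpha_{j+1}\ge\alpha_j+1$ for all $j$.*

*For $q=1$ and real $d>0$, the Hoggatt polynomials are log-convex if and only if $d\ge1$.*

For $\phi(x)=x(x+\theta)$, the conclusion was already known for all $\theta\ge0$ by [10, Theorem 1.3]. Part 2 extends the range $\theta\ge1$ of that result to every degree. Section 4 shows that the conclusion fails for $q<1$, and that for $d>2$ it does not extend to Hankel minors of order three.

For the second theorem, call real numbers $w_0,\dots,w_r$ a *valley* if

$$
w_k=w_{r-k}\quad\text{and}\quad w_0\ge w_1\ge\cdots\ge w_{\lfloor r/2\rfloor}\ge0 .
$$

Let $s_\mu^\perp$ be the skewing operator $s_\lambda\mapsto s_{\lambda/\mu}$.

**Theorem B.** *Let $d\ge1$ be an integer and put $R_k=s_{(d^k)}$. For all partitions $\mu,\nu$ and every valley $w_0,\dots,w_r$, the function*

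$$
\sum_{k=0}^rw_k\Bigl(R_k\cdot s_\mu^\perp s_\nu^\perp R_{r-k}-s_\mu^\perp R_k\cdot s_\nu^\perp R_{r-k}\Bigr)
$$

*is Schur positive. Equivalently, for three alphabets $X,Y,Z$,*

$$
\sum_{k=0}^rw_k\Bigl(R_k(X)R_{r-k}(X,Y,Z)-R_k(X,Y)R_{r-k}(X,Z)\Bigr)
$$

*is a nonnegative combination of the products $s_\lambda(X)s_\mu(Y)s_\nu(Z)$.*

The equivalence follows from $f(X,Y)=\sum_\mu(s_\mu^\perp f)(X)\,s_\mu(Y)$.

Liu and Mao's Theorem 5.2 is the case $d=3$, $w\equiv1$, $Y=Z=\{1\}$. Chern and Shi's Theorem 5.1 is the case in which $w\equiv1$ and one of $\mu,\nu$ has a single row, that is, one of $Y,Z$ is a single variable. Theorem B removes both restrictions.

**Corollary 2.** *Let $d\ge1$ be an integer, let $q$ be an indeterminate, and put $\widetilde H_n(t)=\sum_kq^{d\binom k2}T_{d,q}(n,k)t^k$. For all $n,a,b\ge0$,*

$$
\widetilde H_n(q^{ad}t)\,\widetilde H_{n+a+b}(t)-\widetilde H_{n+a}(t)\,\widetilde H_{n+b}(q^{ad}t)\in\mathbb N[q,t].
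$$

*Proof.* The hook-content formula gives $R_k(1,q,\dots,q^{n-1})=q^{d\binom k2}T_{d,q}(n,k)$. Apply Theorem B with $w\equiv1$, taking $Y,X,Z$ to be the first $a$, the next $n$ and the next $b$ terms of $1,q,q^2,\dots$. ∎

## 2. A subadditive function

Assume (H1) and (H2) in Sections 2 and 3. We have

$$
\frac{\phi(n+1)}{\phi(n)}=1+\frac{d_n}{n}.\tag{1}
$$

Hence $\phi(n)/n$ is nondecreasing. Since $c_n=d_n\phi(n)/n$ and $c_1=d_1c_0$, it follows that $c_0\le c_1\le c_2\le\cdots$.

For integers $0\le b\le k$ define

$$
F(k,b)=\frac{(k-b+1)\,\phi(b)}{\phi(k+1)-\phi(b)},\qquad G(k,b)=k-b+2F(k,b).
$$

Both functions are unchanged when $\phi$ is multiplied by a positive constant.

**Lemma 3.** *For $0\le b\le k$:*

- *(a) $F(k+1,b)\le F(k,b)\le F(k+1,b+1)$.*
- *(b) $G(k,b)\le G(k+1,b-1)$ if $b\ge1$.*
- *(c) The sequence $F(k,0),F(k,1),\dots,F(k,k)$ is convex.*
- *(d) $b\,F(k+1,b+1)+(k-b)\,F(k+1,b)\le(k+1)\,F(k,b)$.*

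*Proof.* Write $\eta=k-b+1$, and let $\bar c$ be the mean of $c_b,\dots,c_k$. Then $F(k,b)=\phi(b)/\bar c$.

**(a)** The first inequality holds because $(c_n)$ is nondecreasing. For the second, put $x=c_{b+1}/c_b$. By (H1), $c_{i+1}\ge xc_i$ for $i\le b$, and $c_{i+1}\le xc_i$ for $i\ge b$. Thus

$$
\phi(b+1)\ge x\phi(b),\qquad c_{b+1}+\dots+c_{k+1}\le x(c_b+\dots+c_k),
$$

which gives the claim.

**(b)** Put $p=c_{b-1}$ and $P=c_{k+1}$. We have

$$
G(k,b)+1=\eta\,\frac{\phi(k+1)+\phi(b)}{\phi(k+1)-\phi(b)}.
$$

After clearing denominators, (b) is therefore equivalent to

$$
(p+P-2\bar c)\Bigl(\eta+\frac{2\phi(b)}{\bar c}\Bigr)\le(\eta+2)(P-p).\tag{2}
$$

This is clear if $p+P\le2\bar c$. Otherwise $P>p$, and we rescale so that $p=1$ and $P=x^{\eta+1}$ with $x>1$.

Compare $\phi$ with the geometric sequence $\tilde\phi(b+i)=x^{i+1}/(x-1)$, which has the same $p$ and $P$. By (H1), $c_{b-1+i}\ge x^i$ for $0\le i\le\eta+1$, and $c_{b-1-i}\le x^{-i}$ for $0\le i\le b-1$. So $\bar c$ is at least its value for $\tilde\phi$, and $\phi(b)\le x/(x-1)=\tilde\phi(b)$.

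Hence the left side of (2) is at most its value for $\tilde\phi$. For $\tilde\phi$, the same algebra shows that (2) is equivalent to

$$
\eta\,\frac{x^\eta+1}{x^\eta-1}\le(\eta+2)\,\frac{x^{\eta+2}+1}{x^{\eta+2}-1}.
$$

This holds because $y\coth y$ increases for $y>0$.

**(c)** Let $1\le b\le k-1$. Rescale so that $c_b=1$, and write $c_{b-1}=1/x$ and $S=c_b+\dots+c_k$. Since $F(k,b)=\phi(k+1)\,\eta/S-\eta$, convexity at $b$ means

$$
\frac{\eta-1}{S-1}+\frac{\eta+1}{S+1/x}\ge\frac{2\eta}{S},
\qquad\text{that is,}\qquad
\frac{S-1}{xS+1}\le\frac{\eta-1}{\eta+1}.
$$

By (H1), $S\le1+x+\dots+x^{\eta-1}$. The ratio $(S-1)/(xS+1)$ increases with $S$, so

$$
\frac{S-1}{xS+1}\le\frac{x+\dots+x^{\eta-1}}{1+x+\dots+x^{\eta}}\le\frac{\eta-1}{\eta+1}.
$$

The last step uses $x^i+x^{\eta-i}\le1+x^\eta$.

**(d)** Both sides vanish if $b=0$. Let $b\ge1$, and put $d=d_b$, $a=k+1=b+\eta$ and $f=d\,F(k,b)$. We first prove

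$$
0<f\le b\qquad\text{and}\qquad f^2+(d\eta+1)f\le b(a+d).\tag{3}
$$

By (1), (H2) and telescoping,

$$
\frac{d\eta}{f}=\frac{\phi(a)}{\phi(b)}-1\ge\prod_{j=0}^{\eta-1}\frac{b+j+d}{b+j}-1=\frac{d\eta}{b}\,M,
$$

where

$$
M=\frac1\eta\sum_{i=0}^{\eta-1}\prod_{j=1}^{i}\frac{b+j+d-1}{b+j}\ge1.
$$

Thus $f\le b/M\le b$. It suffices to check the second inequality of (3) at $f=b/M$, where it becomes

$$
b(M-M^{-1})+(\eta+d)(M-1)\ge(\eta-1)(d-1).\tag{4}
$$

This is trivial if $\eta=1$. For $\eta\ge2$, apply in turn the AM–GM inequality, the bound $\log(y/x)\ge2(y-x)/(y+x)$ for $y\ge x>0$, and Jensen's inequality. The weights $\eta-j$, for $1\le j<\eta$, have sum $\eta(\eta-1)/2$ and give $j$ the mean $(\eta+1)/3$. We obtain

$$
\log M\ge\frac1\eta\sum_{j=1}^{\eta-1}\frac{2(d-1)(\eta-j)}{2b+2j+d-1}
\ge\frac{(\eta-1)(d-1)}{2b+\frac23(\eta+1)+d-1}
\ge\frac{(\eta-1)(d-1)}{2b+\eta+d}.
$$

Since $M-M^{-1}\ge2\log M$ and $M-1\ge\log M$, this proves (4), and hence (3).

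Now use $\phi(a)/\phi(b)=1+d\eta/f$, $\ \phi(b+1)/\phi(b)=1+d/b$ and $\phi(a+1)/\phi(a)\ge1+d/a$. They give

$$
\frac{\phi(a+1)}{\phi(b+1)}-1\ge\frac{d\eta\,\bigl(b(a+d)-f\bigr)}{fa(b+d)}>0,\qquad
\frac{\phi(a+1)}{\phi(b)}-1\ge\frac{d\,\bigl(\eta(a+d)+f\bigr)}{fa}.
$$

The left sides equal $\eta/F(k+1,b+1)$ and $(\eta+1)/F(k+1,b)$, respectively. The right side of (d) equals $af/d$. So the left side of (d), divided by its right side, is at most

$$
\frac{b(b+d)}{b(a+d)-f}+\frac{\eta^2-1}{\eta(a+d)+f}
=1-\frac{b(a+d)-(d\eta+1)f-f^2}{\bigl(b(a+d)-f\bigr)\bigl(\eta(a+d)+f\bigr)}.
$$

This is at most $1$ by (3). ∎

**Lemma 4.** *If $0\le i\le k$ and $0\le j\le l$, then $G(k+l,i+j)\le G(k,i)+G(l,j)$.*

*Proof.* It suffices to prove this for $F$. Since $F(0,0)=0$, we may assume $k,l\ge1$.

For $k\ge1$, let $F_k$ be the piecewise linear function on $[0,1]$ with nodes $b/k$ and values $F_k(b/k)=F(k,b)/k$. It is convex by Lemma 3(c). Because

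$$
\frac bk=\frac bk\cdot\frac{b+1}{k+1}+\frac{k-b}{k}\cdot\frac{b}{k+1},
$$

Lemma 3(d) says that $F_{k+1}\le F_k$ at every node of $F_k$. Between those nodes $F_k$ is linear and $F_{k+1}$ is convex. Hence $F_{k+1}\le F_k$ on all of $[0,1]$. Therefore

$$
\begin{aligned}
F(k+l,i+j)&=(k+l)F_{k+l}\Bigl(\frac{i+j}{k+l}\Bigr)\\
&\le kF_{k+l}(i/k)+lF_{k+l}(j/l)\le F(k,i)+F(l,j).\qquad∎
\end{aligned}
$$

**Lemma 5.** *Let $0\le i\le k$, $\ 0\le j\le l$ and $n\le m$. Suppose that $m+n=k+i+l+j$ and $i+j\le n\le k+j$. Then*

$$
-(k-i+1)\le G(m,n)-G(l,j)\le G(k,i).
$$

*Proof.* Applying Lemma 3(b) exactly $n-i-j$ times gives $G(m,n)\le G(k+l,i+j)$. Lemma 4 then gives the upper bound.

For the lower bound, first note that

$$
(l-j)-(m-n)=2n-k-i-2j\le k-i.
$$

Let $l'$ be the least of $l,l+2,l+4,\dots$ with $l'-j\ge m-n$. Then $(l'-j)-(m-n)\le k-i+1$.

Lemma 3(a) and (b) give $G(l,j)\le G(l+1,j+1)\le G(l+2,j)$. Iterating, $G(l,j)\le G(l',j)$. Lemma 3(a) also gives

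$$
F(l',j)\le F(l'+n-j,n)\le F(m,n).
$$

Hence $G(l,j)\le G(l',j)\le G(m,n)+k-i+1$. ∎

## 3. Proof of Theorem A

### A derivation on palindromic polynomials

Let $\mathcal P_r$ be the space of real polynomials $P=\sum_kP_kz^k$ with $z^rP(1/z)=P(z)$. It has the basis

$$
\chi_{r,i}=z^i+z^{i+1}+\dots+z^{r-i}\qquad(0\le i\le r/2).
$$

The coefficient of $\chi_{r,i}$ in $P$ is $\langle P\rangle_i=P_i-P_{i-1}=[z^i](1-z)P$.

The Clebsch–Gordan identity states that $\chi_{r,i}\chi_{s,j}=\sum_n\chi_{r+s,n}$, summed over

$$
i+j\le n\le\min(r-i+j,\ s-j+i).\tag{5}
$$

It is checked by multiplying both sides by $1-z$. Let $\Delta_n$ be the set of pairs $(i,j)$ with $0\le i\le r/2$ and $0\le j\le s/2$ that satisfy (5). For $A\in\mathcal P_r$ and $B\in\mathcal P_s$ we get

$$
\langle AB\rangle_n=\sum_{(i,j)\in\Delta_n}\langle A\rangle_i\langle B\rangle_j.\tag{6}
$$

For $P\in\mathcal P_r$ define

$$
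\partial P=\frac{1+z}{1-z}\,(rP-2zP').
$$

The polynomial $rP-2zP'$ is antipalindromic, so it vanishes at $z=1$, and $\partial P\in\mathcal P_r$. Directly from the definition,

$$
\partial(AB)=(\partial A)B+A\,\partial B,\qquad
\langle\partial P\rangle_i=(r-2i)P_i+(r-2i+2)P_{i-1}.\tag{7}
$$

For $P\in\mathcal P_{k+b}$ with $0\le b\le k$, the second formula and the definition of $G$ give

$$
\langle\partial P\rangle_b-G(k,b)\langle P\rangle_b
=\frac{2(k-b+1)}{\phi(k+1)-\phi(b)}\Bigl(\phi(k+1)P_{b-1}-\phi(b)P_b\Bigr).\tag{8}
$$

For $P=H_{k+b}(z)$ we have $P_{b-1}/P_b=\phi(b)/\phi(k+1)<1$. Thus, for $0\le i\le r/2$,

$$
\langle\partial H_r\rangle_i=G(r-i,i)\langle H_r\rangle_i,\qquad\langle H_r\rangle_i>0.\tag{9}
$$

### The positive expansion

Fix $m\ge n\ge1$. Then

$$
g_{n-1}g_{m+1}-g_ng_m=\sum_{r=0}^{m+n}\sum_{k=0}^rf_kf_{r-k}\bigl(T(n-1,k)T(m+1,r-k)-T(n,k)T(m,r-k)\bigr).
$$

Since $(f_k)$ is strongly log-convex, the coefficients of a fixed monomial in the products $f_kf_{r-k}$, for $0\le k\le r$, form a valley. This reduction follows Liu–Wang [5] and Zhu–Sun [11]. It therefore suffices to prove, for every valley $w$, that

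$$
D=\sum_{k=0}^rw_k\bigl(T(n-1,k)T(m+1,r-k)-T(n,k)T(m,r-k)\bigr)\ge0 .
$$

Put $s=m+n-r$, and let

$$
A=\sum_kw_kT(r,k)z^k\in\mathcal P_r,\qquad C=A\,H_s\in\mathcal P_{m+n}.
$$

Rearranging factorials gives

$$
T(n,k)T(m,r-k)=\frac{m!_\phi\,n!_\phi}{r!_\phi\,s!_\phi}\,T(r,k)T(s,n-k).
$$

The same identity holds with $(m+1,n-1)$ in place of $(m,n)$. Hence

$$
D=\frac{m!_\phi\,(n-1)!_\phi}{r!_\phi\,s!_\phi}\bigl(\phi(m+1)C_{n-1}-\phi(n)C_n\bigr).
$$

By (8), $D=K\bigl(\langle\partial C\rangle_n-G(m,n)\langle C\rangle_n\bigr)$, where

$$
K=\frac{m!_\phi\,(n-1)!_\phi}{r!_\phi\,s!_\phi}\cdot\frac{\phi(m+1)-\phi(n)}{2(m-n+1)}>0.
$$

Put $\kappa_j=G(m,n)-G(s-j,j)$. Equations (6), (7) and (9) give

$$
D=K\sum_{(i,j)\in\Delta_n}\langle H_s\rangle_j\bigl(\langle\partial A\rangle_i-\kappa_j\langle A\rangle_i\bigr).
$$

By (7), the last factor is $(r-2i-\kappa_j)A_i+(r-2i+2+\kappa_j)A_{i-1}$. Write $w_{i-1}=w_i+(w_{i-1}-w_i)$, with $w_{-1}=w_0$, and apply (9) once more. The result is

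$$
\begin{aligned}
D=K\sum_{(i,j)\in\Delta_n}\langle H_s\rangle_j\Bigl[\;&w_i\,\langle H_r\rangle_i\,\bigl(G(r-i,i)-\kappa_j\bigr)\\
&+(w_{i-1}-w_i)\,T(r,i-1)\,(r-2i+2+\kappa_j)\Bigr].
\end{aligned}\tag{10}
$$

For $(i,j)\in\Delta_n$, Lemma 5 applies with $k=r-i$ and $l=s-j$. It gives

$$
-(r-2i+1)\le\kappa_j\le G(r-i,i).
$$

So every term of (10) is nonnegative, and $D\ge0$. The last assertion of Theorem A is the case $f_k=t^k$. ∎

**Example.** In the Baxter case, $\phi=0,1,4,10,20,\dots$. Take $m=n=r=2$ and $w\equiv1$. Then $K=\frac34$ and $\Delta_2=\{(0,0),(1,1)\}$. Also $G(2,0)=2$, $G(1,1)=\frac23$ and $G(2,2)=\frac43$. Formula (10) gives $D=\frac34(\frac83+0)=2$, in agreement with $H_1H_3-H_2^2=3t+2t^2+3t^3$.

## 4. Proof of Corollary 1, and sharpness

**Part 1.** Take $\phi(n)=\prod_{j=1}^{n-1}[j+d]_q/[j]_q$ for $n\ge1$. Then

$$
T(n,k)=\prod_{i=1}^k\frac{\phi(n-k+i)}{\phi(i)}=T_{d,q}(n,k),\qquad
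c_n=q^n\prod_{j=1}^n\frac{[j+d-1]_q}{[j]_q}.
$$

Consequently

$$
\frac{c_n}{c_{n-1}}=q^d+\frac{q\,[d-1]_q}{[n]_q},\qquad
d_n=\frac{n\,[d]_q}{q^{-1}+q^{-2}+\dots+q^{-n}}.
$$

For $d,q\ge1$ the first expression is nonincreasing in $n$, which is (H1). The second is nondecreasing and at least $1$, which is (H2).

**Part 2.** The conclusion of Theorem A passes to limits, so we may assume $\alpha_{j+1}>\alpha_j+1$. Partial fractions give

$$
\frac{\phi(x+1)}{\phi(x)}=1+\sum_{j=1}^d\frac{\rho_j}{x+\alpha_j},\qquad
\rho_j=\prod_{i\ne j}\frac{\alpha_i-\alpha_j+1}{\alpha_i-\alpha_j}>0,
$$

and $\rho_1\ge1$. Thus $d_n=\rho_1+\sum_{j\ge2}\rho_j\,n/(n+\alpha_j)$ satisfies (H2).

The polynomial $\phi(x+1)-\phi(x)$ has degree $d-1$. Since all $\rho_j>0$, it has a zero in each interval $(-\alpha_{j+1},-\alpha_j)$. So all its zeros are real and negative, and it is log-concave on $[0,\infty)$. This gives (H1).

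**The threshold $d=1$.** For $q=1$ we have $H_0H_2-H_1^2=(d-1)t$. Hence log-convexity fails for $d<1$. ∎

Three further computations show the limits of these statements.

1. **The condition $q\ge1$ is necessary.** If $0<q<1$ and $d>0$, the function $\phi$ of Part 1 is increasing and bounded. So $c_n<c_{n-1}$ for some $n$. The coefficient of $t$ in $H_{n-1}H_{n+1}-H_n^2$ is $c_n-c_{n-1}$, which is then negative.

2. **Hypothesis (H2) and the spacing condition cannot be dropped.** For $\phi(x)=x^3$, (H1) holds. However, the coefficient of $t^2$ in $H_1H_3-H_2^2$ is $54-66<0$.

3. **Order two is optimal for $q=1$ and $d>2$.** Strong log-convexity says that all $2\times2$ minors of $(H_{i+j})$ have nonnegative coefficients. We have $H_n=1+\phi(n)t+O(t^2)$. Put $\gamma_n=c_{n+1}-c_n=\binom{n+d-1}{n+1}$. Taking differences of consecutive rows and columns gives
$$
\det(H_{i+j})_{i,j=0}^2=(\gamma_0\gamma_2-\gamma_1^2)\,t^2+O(t^3)=-\frac{d(d-1)^2(d-2)}{12}\,t^2+O(t^3).
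$$

## 5. Proof of Theorem B

We use standard facts about Schur functions [8, Chapter 7] and rational representations of $GL_n(\mathbb C)$ [3]. Two ideas are borrowed. Bounding multiplicities by restriction to a dense orbit is the method of Vinberg and Kimelfeld [9]. Encoding orders of poles by filtrations is as in Klyachko [4].

### Step 1. Reformulation

Apply the involution $\omega$ and rename the conjugates of $\mu$ and $\nu$. From now on $R_k=s_{(k^d)}$. We may assume that $\mu$ and $\nu$ have at most $d$ parts, since otherwise every term vanishes.

Only $s_\lambda$ with at most $2d$ parts can occur. Fix such a $\lambda$, and for $0\le k\le r$ put

$$
n_k=[s_\lambda]\bigl(R_k\cdot s_\mu^\perp s_\nu^\perp R_{r-k}\bigr),\qquad
m_k=[s_\lambda]\bigl(s_\mu^\perp R_k\cdot s_\nu^\perp R_{r-k}\bigr).
$$

These numbers are nonnegative. We must show that $\sum_k w_km_k\le\sum_k w_kn_k$.

Write

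$$
\alpha=(\lambda_1,\dots,\lambda_d),\quad\beta=(\lambda_{d+1},\dots,\lambda_{2d}),\quad a=\lambda_{d+1},\quad b=\lambda_d.
$$

Let $V_\rho$ denote the irreducible $GL_d$-module of highest weight $\rho$. Set

$$
E=V_\alpha\otimes V_\beta,\qquad W={\det}^r\otimes V_\mu^*\otimes V_\nu^*,\qquad
U=\operatorname{Hom}_{GL_d}(E,W),\qquad N=\dim U.
$$

We use the following fact for partitions $\rho$ with at most $d$ parts. If $\rho_1\le k$, then $s_\rho^\perp R_k=s_{(k-\rho_d,\dots,k-\rho_1)}$, which corresponds to the module ${\det}^k\otimes V_\rho^*$. If $\rho_1>k$, then $s_\rho^\perp R_k=0$ and this irreducible module is not polynomial.

### Step 2. The numbers $n_k$ and the support of $m_k$

*If $N>0$, then $a+b\le r$, and $n_k=N$ for $a\le k\le b$.*

Every weight of $E$ has all entries at least $a+b$. Every weight of $W$ has all entries at most $r$. So $N>0$ forces $a+b\le r$.

For $a\le k\le b$, the first $d$ rows of $\lambda/(k^d)$ share no column with the remaining rows. Hence $s_{\lambda/(k^d)}=s_{\alpha-(k^d)}s_\beta$. In $d$ variables this is the character of the polynomial module ${\det}^{-k}\otimes E$.

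By the fact above, $s_\mu^\perp s_\nu^\perp R_{r-k}$ is the sum of $s_\sigma$ over the polynomial constituents $V_\sigma$ of ${\det}^{-k}\otimes W$, counted with multiplicity. Therefore

$$
n_k=\langle s_{\lambda/(k^d)},\,s_\mu^\perp s_\nu^\perp R_{r-k}\rangle=N.
$$

*If $m_k\ne0$, then $a\le k\le r-a$.*

In this case $c^\lambda_{\rho\sigma}>0$ for some $\rho\subseteq(k^d)$ and $\sigma\subseteq((r-k)^d)$. If $a>k$, then column $k+1$ of $\lambda/\rho$ has more than $d$ cells. This is impossible because $\sigma$ has at most $d$ parts. So $a\le k$, and by symmetry $a\le r-k$.

### Step 3. An interval bound

**Lemma 6.** *There are intervals $I_1,\dots,I_N\subset\mathbb Z$, each with at most $b-a+1$ elements, such that $m_k\le\#\{j:k\in I_j\}$ for $0\le k\le r$.*

*Proof.* Let $M$ be the irreducible $GL_{2d}$-module of highest weight $\lambda$. Let $L=GL_d\times GL_d$ be the block diagonal subgroup, and let $P$ be the block upper triangular subgroup.

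The subspace of $M$ fixed by the unipotent radical of $P$ is the irreducible $L$-module $V_\alpha\boxtimes V_\beta$. We identify it with $E$. It is $P$-stable and contains a highest weight vector $v$ of $M$.

For $k\in\mathbb Z$, let $\pi_k$ be the representation $({\det}^k\otimes V_\mu^*)\boxtimes({\det}^{r-k}\otimes V_\nu^*)$ of $L$. We realize every $\pi_k$ on the vector space $W$, so that

$$
\pi_k(h_1,h_2)=\Bigl(\frac{\det h_1}{\det h_2}\Bigr)^k\pi_0(h_1,h_2).
$$

The branching multiplicities from $GL_{2d}$ to $L$ are Littlewood–Richardson coefficients, and only polynomial modules occur in $M$. Thus $m_k=\dim\operatorname{Hom}_L(M,\pi_k)$.

*Restriction to a dense set.* Let $g_1$ and $g_2$ be the upper left and lower left $d\times d$ blocks of $g\in GL_{2d}$, and put $\delta_i=\det g_i$. On the dense open set where $\delta_1\delta_2\ne0$ we can factor

$$
g=h(g)\,g_0\,p(g),\qquad h(g)=\operatorname{diag}(g_1,g_2),\qquad
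g_0=\begin{pmatrix}I&0\\ I&I\end{pmatrix},\qquad p(g)\in P.
$$

For $u\in U$ define the $\operatorname{Hom}(E,W)$-valued function

$$
\Phi_u(g)=\pi_0(h(g))\circ u\circ p(g)|_E .
$$

Its entries lie in $\mathbb C[GL_{2d}][1/(\delta_1\delta_2)]$, and $\Phi_u(g_0)=u$.

The element $g_0$ commutes with every $\operatorname{diag}(x,x)$. So if $y\in P$ has upper left block $y_1$, then

$$
h(gy)=h(g)\operatorname{diag}(y_1,y_1),\qquad p(gy)=\operatorname{diag}(y_1,y_1)^{-1}p(g)\,y.
$$

Since $u$ is $GL_d$-equivariant, it follows that

$$
\Phi_u(gy)=\Phi_u(g)\circ y|_E,\qquad\delta_i(gy)=\delta_i(g)\det y_1.\tag{11}
$$

Let $U_k$ be the space of $u\in U$ for which $(\delta_1/\delta_2)^k\Phi_u$ is regular on all of $GL_{2d}$. Given $\psi\in\operatorname{Hom}_L(M,\pi_k)$, put $u=\psi\circ g_0|_E$. Then $u\in U$, because $g_0$ commutes with the diagonal $GL_d$. The factorization of $g$ gives

$$
\psi\circ g|_E=(\delta_1/\delta_2)^k\,\Phi_u(g).
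$$

The left side is regular in $g$, so $u\in U_k$. If $u=0$, then $\psi$ kills every translate $gE$. These translates span $M$, so $\psi=0$. Hence $m_k\le\dim U_k$.

*Two filtrations.* The functions $\delta_1$ and $\delta_2$ are non-associate primes of the factorial ring $\mathbb C[GL_{2d}]$. Let $U_k^+$ be the space of $u\in U$ for which $(\delta_1/\delta_2)^k\Phi_u$ has no pole along $\delta_1=0$. Define $U_k^-$ in the same way for $\delta_2=0$.

Then $U_k=U_k^+\cap U_k^-$. The spaces $U_k^+$ increase with $k$, and the spaces $U_k^-$ decrease.

For any two chains of subspaces of a finite-dimensional space, there is a basis such that each subspace in either chain is spanned by a subset of it. (This is the Bruhat decomposition.) Choose such a basis $u_1,\dots,u_N$ of $U$. Then each $I_j=\{k:u_j\in U_k\}$ is an interval, possibly empty, and

$$
\dim U_k=\#\{j:k\in I_j\}.
$$

*The intervals are short.* Suppose that $0\ne u\in U_k\cap U_{k+e}$ with $e\ge0$. Put

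$$
\Theta=\delta_2^{-e}(\delta_1/\delta_2)^k\Phi_u.
$$

Both $\delta_2^e\Theta$ and $\delta_1^e\Theta$ are regular, so $\Theta$ is regular. By (11),

$$
\Theta(gy)=(\det y_1)^{-e}\,\Theta(g)\circ y|_E\qquad(y\in P).
$$

Since $\Theta\ne0$ and the $P$-orbit of $v$ spans $E$, the function $g\mapsto\Theta(g)v$ is nonzero. Any nonzero coordinate of it is a highest weight vector in the right regular representation $\mathbb C[GL_{2d}]$, of weight

$$
(\lambda_1-e,\dots,\lambda_d-e,\lambda_{d+1},\dots,\lambda_{2d}).
$$

Such a weight must be dominant. Thus $e\le b-a$, which proves the lemma. ∎

### Step 4. Conclusion

If $N=0$, then all $m_k$ vanish by Lemma 6, and we are done. Assume $N>0$, so that $[a,b]\subseteq[a,r-a]$ by Step 2.

We claim that every interval $I\subseteq[a,r-a]$ with at most $b-a+1$ elements satisfies

$$
\sum_{k\in I}w_k\le\sum_{k=a}^bw_k.
$$

Since $w\ge0$, we may enlarge $I$ inside $[a,r-a]$ until it has exactly $b-a+1$ elements. Reflecting by $k\mapsto r-k$ if necessary, we may assume that its midpoint is at most $r/2$. Now slide $I$ to the left until it equals $[a,b]$. Each step replaces an index by one at least as far from $r/2$, so the sum does not decrease. This proves the claim.

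Combining the claim with Step 2 and Lemma 6 gives

$$
\sum_kw_km_k\le\sum_{j=1}^N\ \sum_{k\in I_j\cap[a,r-a]}w_k\le N\sum_{k=a}^bw_k\le\sum_kw_kn_k .
$$

This proves Theorem B. ∎

## References

1. W. Y. C. Chen, L. X. W. Wang and A. L. B. Yang, *Schur positivity and the $q$-log-convexity of the Narayana polynomials*, J. Algebraic Combin. 32 (2010), 303–338.
2. S. Chern and W. Shi, *Strong $q$-log-convexity of the $d$-Hoggatt polynomials*, arXiv:2609.33732.
3. R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.
4. A. A. Klyachko, *Equivariant bundles on toral varieties*, Math. USSR Izv. 35 (1990), 337–375.
5. L. L. Liu and Y. Wang, *On the log-convexity of combinatorial sequences*, Adv. in Appl. Math. 39 (2007), 453–476.
6. Y. Liu and J. Mao, *Pfaffian–Toeplitz identities, Schur positivity, and the $q$-log-convexity of Baxter polynomials*, arXiv:2608.22258.
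7. J. Mao and W. Shi, *The analytic properties of Hoggatt triangles*, arXiv:2607.01582.
8. R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
9. È. B. Vinberg and B. N. Kimelfeld, *Homogeneous domains on flag manifolds and spherical subgroups of semisimple Lie groups*, Funct. Anal. Appl. 12 (1978), 168–174.
10. J. Zeng, *Continuous Narayana interpolations: Hankel total positivity and log-convexity preservation*, arXiv:2610.19548.
11. B.-X. Zhu and H. Sun, *Linear transformations preserving the strong $q$-log-convexity of polynomials*, Electron. J. Combin. 22 (2015), Paper 3.26.
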